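\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the rectifiability of the free boundary in the penalized thin obstacle problem with variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Danielli and Krummel that, in the two-penalty boundary obstacle problem, the free boundary points of a given frequency and dimension lie in countably many $C^1$ manifolds. The proof uses no monotonicity formula. We read the boundary condition as a linear Robin condition, and obtain the blow-up, together with a rate of convergence, from harmonic replacement and a linear recursion. The manifolds can be taken $C^{1,\alpha}$ for any given $\alpha<1$, and the penalty coefficients need only be bounded.
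\end{abstract}

\section{Introduction}

This paper concerns the structure of the free boundary in a boundary obstacle problem with two penalties. For $n\geq2$ we write $x=(x',x_n)\in\mathbb{R}^n$, and we identify $\mathbb{R}^{n-1}$ with $\{x_n=0\}$. If $B_\rho$ is the ball of radius $\rho$ about the origin, then $B_\rho^+$ and $(\partial B_\rho)^+$ are the parts of $B_\rho$ and $\partial B_\rho$ in $\{x_n>0\}$, and $B'_\rho=B_\rho\cap\mathbb{R}^{n-1}$. The problem is
\begin{align}
 &D_i(a^{ij}D_ju)=0 \qquad\text{in } B_1^+,\nonumber\\
 &a^{nn}D_nu=k_+((u-h)^+)^{p-1}-k_-((u-h)^-)^{p-1}\qquad\text{on } B_1', \label{problem}
\end{align}
where $t^\pm=\max\{\pm t,0\}$. The following assumptions are in force throughout.

\begin{hypothesis}\label{hyp}
Let $2\leq p<\infty$ and let $\kappa\geq2$ be an integer. The matrix $A=[a^{ij}]$ is symmetric, uniformly elliptic and of class $C^{\kappa-1,1}(B_1^+\cup B_1')$, and
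\begin{equation}\label{block}
 a^{in}=0\quad\text{on } B_1'\quad\text{for } i<n.
\end{equation}
Moreover $h\in C^{\kappa,1}(B_1')$ and $0\leq k_\pm\in L^\infty(B_1')$. The function $u\in W^{1,2}(B_1^+)$ is a weak solution to \eqref{problem}, so that
\begin{equation}\label{weak}
 \int_{B_1^+}a^{ij}D_ju\,D_i\zeta+\int_{B_1'}\big(k_+((u-h)^+)^{p-1}-k_-((u-h)^-)^{p-1}\big)\,\zeta=0
\end{equation}
for every bounded $\zeta\in W^{1,2}(B_1^+)$ which vanishes near $(\partial B_1)^+$.
\end{hypothesis}

Boundary conditions of this kind model semi-permeable membranes and temperature control, see \cite{DL}. The Signorini problem is the formal limit $k_+=0$, $k_-=\infty$. The \emph{free boundary} $\Sigma(u)$ is the boundary of $\{u=h\}$ relative to $B_1'$. Its points are classified by a truncated Almgren frequency $\nu$, and by the dimension $d$ of the space of tangential directions along which the blow-up is constant. The precise definitions of the resulting sets $\Sigma_\nu(u)$ and $\Sigma^d_\nu(u)$ are recalled in Sections~\ref{sec:growth} and~\ref{sec:rect}.

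Danielli and Jain \cite{DJ} proved that $\Sigma_\nu^d(u)$ lies in countably many $d$-dimensional $C^1$ manifolds when $A=I$, $h=0$ and $k_\pm$ are constant. Danielli and Krummel \cite[Theorem~1.2]{DK} extended this to variable coefficients and non-zero obstacles. Both papers follow the approach of Garofalo and Petrosyan \cite{GP} to the Signorini problem. In \cite{DK} the argument begins with $C^{1,\alpha}$ estimates and almost-monotonicity formulas of Almgren, Weiss and Monneau type. It then establishes, in turn, the nondegeneracy of the solution, the uniqueness of blow-ups and their continuous dependence on the point, and it ends with a Whitney extension of order $\nu$. Our purpose is to give a direct proof of their theorem, in the following slightly stronger form.

\begin{theorem}\label{main}
Assume Hypothesis~\ref{hyp}. Let $\nu$ be an integer with $1\leq\nu<\kappa$, and let $0<\alpha<1$. Then for each $d=0,1,\ldots,n-2$ the set $\Sigma_\nu^d(u)$ is contained in a countable union of $d$-dimensional $C^{1,\alpha}$-submanifolds of $B_1'$.
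\end{theorem}

The statement in \cite{DK} has $\nu\geq2$, Lipschitz $k_\pm$, and $C^1$ manifolds. We do not revisit the other results of that paper, such as existence and optimal regularity, and we use none of them.

The proof rests on two observations. First, since $p\geq2$ and $u$ is locally bounded, the right-hand side of the boundary condition equals $q\,(u-h)$ with $q$ locally bounded. At scale $r$ the problem is therefore an $O(r)$ perturbation of the Neumann problem for the Laplacian. Consequently, if the normalized solution has size $r^{\nu+o(1)}$, then it is harmonic up to an error $O(r^{\nu+\alpha})$. A linear recursion turns this into an expansion by one fixed polynomial, which gives existence, uniqueness and nondegeneracy of the blow-up in a single step. Second, because the expansion comes with a rate, $\Sigma_\nu(u)$ splits into countably many pieces on which it is uniform. On each piece, the triangle inequality gives the hypotheses of Whitney's theorem of order one.

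These ideas come from the theory of linear equations. Expansions at a zero of finite order go back to Bers \cite{B}. They were applied to interior nodal and singular sets by Caffarelli and Friedman \cite{CF} and by Han \cite{H1,H2}. The closest work in method is that of Han and of Lian \cite{L}, who cover interior nodal sets by manifolds using pointwise Schauder estimates; for boundary estimates of this type see Lian and Zhang \cite{LZ}. Han uses potential theory, and Lian uses compactness and induction on the order. We use instead harmonic replacement as in Campanato \cite{Cam}, comparison of consecutive dyadic scales as in Wang \cite{W}, and the familiar separation of slowly and rapidly decaying modes (cf.\ \cite{Si}). The passage from pointwise expansions to Whitney's conditions is in Calder\'on and Zygmund \cite{CZ}. The combination of Whitney's theorem with the implicit function theorem is in Caffarelli \cite{C}, and is also the last step in \cite{GP,DJ,DK,L}. Our contribution is to show that this linear scheme applies to \eqref{problem}, and to carry it out with energy estimates.

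Apart from elementary facts about Sobolev spaces and harmonic functions, we quote two classical results: the local boundedness of subsolutions and Whitney's extension theorem.

\subsection{Structure of the paper}
In Section~\ref{sec:normal} we subtract the obstacle and rewrite \eqref{problem} as a linear problem. In Section~\ref{sec:growth} we recall the frequency and read off the order of vanishing from it. Section~\ref{sec:blowup} contains the expansion of the solution. In Section~\ref{sec:rect} we prove Theorem~\ref{main}.

\section{Normalized solutions}\label{sec:normal}

Fix $x_0\in B_1'$. By \eqref{block}, the matrix $\Theta=A(x_0)^{1/2}$ is block diagonal, and so it preserves the upper half-space and its boundary. Near the origin, $u(x_0+\Theta x)$ solves a problem of the same form, with matrix $\Theta^{-1}A(x_0+\Theta x)\Theta^{-1}$ and with $k_\pm$ multiplied by a positive constant. Until Section~\ref{sec:rect} we work in these coordinates. Thus
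\[
 x_0=0,\qquad a^{ij}(0)=\delta_{ij},
\]
and all statements refer to a small half-ball $B^+_{\rho_0}$. Constants may depend on $u$, the data, the exponents and the point $x_0$, but not on the scale. We never need uniformity in $x_0$.

\begin{lemma}\label{bounded}
The solution $u$ is bounded near the origin.
\end{lemma}

\begin{proof}
Let $M=\sup_{B'_{\rho_0}}|h|$ and $w=(u-M)^+$. In \eqref{weak} take $\zeta=\eta\min\{w/\varepsilon,1\}$ with $0\leq\eta\in C_c^\infty(B_{\rho_0})$. The boundary term is nonnegative, and so is the term in which $D_i$ falls on the minimum. Dropping both and letting $\varepsilon\to0$ gives $\int_{B^+_{\rho_0}}a^{ij}D_jw\,D_i\eta\leq0$.

Reflect $a^{in}=a^{ni}$, $i<n$, oddly in $x_n$, and reflect $w$ and the other coefficients evenly. Then $w$ is a $W^{1,2}$ subsolution in $B_{\rho_0}$ of a uniformly elliptic divergence form equation with bounded measurable coefficients. Such subsolutions are locally bounded above \cite[Theorem~8.17]{GT}. The same argument applies to $(-u-M)^+$.
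\end{proof}

Next we extend the obstacle, as in \cite{GP,DK}. We will use twice the following fact about polynomials $Q$:
\begin{equation}\label{cauchy}
 \text{if $x_n^2$ divides $Q$ and $\Delta Q=0$, then $Q=0$.}
\end{equation}
Indeed, if $c(x')x_n^k$ is the term of $Q\neq0$ with the lowest power of $x_n$, then $k\geq2$, and the coefficient of $x_n^{k-2}$ in $\Delta Q$ is $k(k-1)c(x')\neq0$.

\begin{lemma}\label{extension}
There is a unique polynomial $R$ of degree at most $\kappa-2$ such that $\widetilde h(x)=h(x')+x_n^2R(x)$ satisfies $D_i(a^{ij}D_j\widetilde h)=O(|x|^{\kappa-1})$.
\end{lemma}

\begin{proof}
For $\phi\in C^{\kappa,1}$ the function $D_i(a^{ij}D_j\phi)$ is $C^{\kappa-2,1}$. Let $\tau(\phi)$ be its Taylor polynomial of degree $\kappa-2$ at the origin. The required condition is $\tau(x_n^2R)=-\tau(h)$. If $R\neq0$ and $R_0$ is its homogeneous part of lowest degree, then the lowest part of $\tau(x_n^2R)$ is $\Delta(x_n^2R_0)$, which is non-zero by \eqref{cauchy}. Hence the linear map $R\mapsto\tau(x_n^2R)$ is injective on the space of polynomials of degree at most $\kappa-2$, and therefore bijective.
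\end{proof}

By uniqueness, $\widetilde h$ is the function so denoted in \cite[Section~5]{DK}. Set
\[
 v=u-\widetilde h,\qquad f=-D_i(a^{ij}D_j\widetilde h).
\]
On $B'_{\rho_0}$ we have $v=u-h$, and $a^{nj}D_j\widetilde h=0$ by \eqref{block}. Define $q$ on $B'_{\rho_0}$ to be $k_\pm|v|^{p-2}$ where $\pm v>0$, and $0$ where $v=0$. After decreasing $\rho_0$, Lemmas~\ref{bounded} and~\ref{extension} give
\begin{equation}\label{bounds}
 |a^{ij}(x)-\delta_{ij}|\leq C|x|,\qquad |f(x)|\leq C|x|^{\kappa-1},\qquad 0\leq q\leq C,
\end{equation}
and \eqref{weak} becomes the linear equation
\begin{equation}\label{linear}
 \int_{B^+_{\rho_0}}\big(a^{ij}D_jv\,D_i\zeta+f\zeta\big)+\int_{B'_{\rho_0}}q\,v\,\zeta=0 .
\end{equation}
By density, this holds for every $\zeta\in W^{1,2}(B^+_{\rho_0})$ vanishing on $(\partial B_{\rho_0})^+$.

\section{Growth rates at free boundary points}\label{sec:growth}

We recall the frequency function of \cite[Section~6]{DK}. With $\mu=a^{ij}x_ix_j/|x|^2$, let
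\begin{gather*}
 H(\rho)=\rho^{1-n}\int_{(\partial B_\rho)^+}\mu v^2,\qquad
 K(\rho)=H(\rho)\exp\Big(-\int_0^\rho G\Big),\\
 G(\rho)=\frac{\rho^{1-n}}{H(\rho)}\int_{(\partial B_\rho)^+}v^2\Big(D_i\Big(\frac{a^{ij}x_j}{|x|}\Big)-\frac{(n-1)\mu}{|x|}\Big),
\end{gather*}
where $G=0$ if $H=0$. The last bracket vanishes when $A=I$, and it is bounded when $A$ is Lipschitz with $A(0)=I$. Hence $G$ is bounded, and $K(\rho)$ is comparable to the mean of $v^2$ over $(\partial B_\rho)^+$. Since $v^2\in W^{1,1}$, the function $K$ is locally absolutely continuous on $(0,\rho_0)$. For almost every $\rho$ set
\[
 \Phi(\rho)=\frac\rho2\,\frac{d}{d\rho}\log\max\{K(\rho),\rho^{2\kappa}\}.
\]

\begin{definition}{\rm
For $\nu<\kappa$, the point $x_0$ has \emph{frequency} $\nu$ if $\Phi(\rho)\to\nu$ as $\rho\to0^+$ outside a null set. The set of points of $\Sigma(u)$ with frequency $\nu$ is denoted by $\Sigma_\nu(u)$.
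}\end{definition}

We need the frequency only to identify the \emph{order of vanishing}
\[
 \sigma=\sup\big\{s:\ \|v_r\|_{L^2(B_1^+)}=O(r^s)\text{ as }r\to0^+\big\},\qquad v_r(x)=v(rx).
\]
Note that $\sigma\geq0$, because $v$ is bounded.

\begin{lemma}\label{order}
If $x_0$ has frequency $\nu<\kappa$, then $\sigma=\nu$.
\end{lemma}

\begin{proof}
Integrating $2\Phi(\rho)/\rho$ gives $\max\{K(\rho),\rho^{2\kappa}\}=\rho^{2\nu+o(1)}$. As $\nu<\kappa$, this forces $K(\rho)=\rho^{2\nu+o(1)}$. In polar coordinates, $\|v_r\|_{L^2(B_1^+)}^2$ is comparable to $\int_0^1t^{n-1}K(rt)\,dt=r^{2\nu+o(1)}$.
\end{proof}

\begin{remark}{\rm
In \cite[Definition~7.1]{DK}, the frequency may be computed with any index larger than $\nu$ for which the data are smooth enough. This does not affect Lemma~\ref{order}. By the uniqueness in Lemma~\ref{extension}, the functions $v$ built from two such indices differ by $O(|x|^{\nu+2})$.
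}\end{remark}

\section{Blow-ups}\label{sec:blowup}

In this section $\|\cdot\|$ is the Hilbert norm of $W^{1,2}(B_1^+)$, and distances and orthogonality refer to it. Let $\mathscr H\subset W^{1,2}(B_1^+)$ be the closed subspace of functions whose even extension is harmonic in $B_1$. Let $\mathscr H_k\subset\mathscr H$ consist of the homogeneous polynomials of degree $k$ that are harmonic and even in $x_n$. A harmonic function in $B_1$ is the sum of its homogeneous parts. Parts of different degrees are orthogonal on spheres about the origin, and so are their gradients. Therefore
\begin{equation}\label{sum}
 \mathscr H=\bigoplus_{k\geq0}\mathscr H_k\qquad\text{(orthogonal sum)}.
\end{equation}

We first show that $v_r$ is closer to $\mathscr H$ than its size would suggest, by a factor $r$.

\begin{lemma}\label{energy}
For all small $r>0$,
\begin{align}
 \|v_r\|&\leq C\big(\|v_r\|_{L^2(B_2^+)}+r^{\kappa+1}\big),\label{cacc}\\
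 \dist(v_r,\mathscr H)&\leq C\big(r\|v_r\|+r^{\kappa+1}\big).\label{repl}
\end{align}
\end{lemma}

\begin{proof}
Rescaling \eqref{linear}, we have
\begin{equation}\label{scaled}
 \int_{B_2^+}\big(a^{ij}(rx)D_jv_r\,D_i\zeta+r^2f(rx)\,\zeta\big)+r\int_{B_2'}q(rx)\,v_r\,\zeta=0
\end{equation}
for $\zeta\in W^{1,2}(B_2^+)$ vanishing on $(\partial B_2)^+$. Here $|r^2f(rx)|\leq Cr^{\kappa+1}$. Take $\zeta=\eta^2v_r$, where $\eta\in C_c^\infty(B_2)$ equals $1$ on $B_1$. The boundary term is nonnegative, so ellipticity and Cauchy's inequality give \eqref{cacc}.

Let $X$ be the space of functions in $W^{1,2}(B_1^+)$ which vanish on $(\partial B_1)^+$. By the Poincar\'e inequality and the Riesz representation theorem, there is $z\in X$ with $\int_{B_1^+}Dz\cdot D\zeta=\int_{B_1^+}Dv_r\cdot D\zeta$ for all $\zeta\in X$. The even extension of $v_r-z$ is then weakly harmonic, that is, $v_r-z\in\mathscr H$. Using $z$, extended by zero, in \eqref{scaled}, we find
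\[
 \int_{B_1^+}|Dz|^2=\int_{B_1^+}\Big(\big(\delta_{ij}-a^{ij}(rx)\big)D_jv_r\,D_iz-r^2f(rx)\,z\Big)-r\int_{B_1'}q(rx)\,v_r\,z .
\]
By \eqref{bounds} and the trace inequality, the right-hand side is at most $C(r\|v_r\|+r^{\kappa+1})\|z\|$. By the Poincar\'e inequality, the left-hand side is at least $\|z\|^2/C$. This proves \eqref{repl}.
\end{proof}

The next lemma does not involve the equation.

\begin{lemma}\label{recursion}
Let $\gamma>0$ be a non-integer, and suppose that $\dist(v_r,\mathscr H)=O(r^\gamma)$. Then there is a polynomial $P\in\mathscr H$ of degree less than $\gamma$ such that $\|v_r-P(r\,\cdot)\|=O(r^\gamma)$.
\end{lemma}

\begin{proof}
After a dilation we may assume that $v\in W^{1,2}(B_1^+)$. Let $N=\lfloor\gamma\rfloor$, and split \eqref{sum} into $\mathscr H^-=\bigoplus_{k\leq N}\mathscr H_k$ and $\mathscr H^+=\bigoplus_{k>N}\mathscr H_k$. The operator $(T\phi)(x)=\phi(x/2)$ is bounded on $W^{1,2}(B_1^+)$ and acts on $\mathscr H_k$ as multiplication by $2^{-k}$. So it preserves $\mathscr H^\pm$, its norm on $\mathscr H^+$ is at most $2^{-N-1}$, and its inverse on $\mathscr H^-$ has norm at most $2^N$.

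Write
\[
 T^jv=Q_j+w_j+z_j,\qquad Q_j\in\mathscr H^-,\quad w_j\in\mathscr H^+,\quad z_j\perp\mathscr H .
\]
By assumption, $\|z_j\|\leq C2^{-j\gamma}$. Comparing the decompositions for $j$ and $j+1$ gives
\[
 (Q_{j+1}-TQ_j)+(w_{j+1}-Tw_j)=Tz_j-z_{j+1}.
\]
The two terms on the left are orthogonal, so each of them has norm at most $C2^{-j\gamma}$.

For the high modes this yields $\|w_{j+1}\|\leq2^{-N-1}\|w_j\|+C2^{-j\gamma}$. Since $\gamma<N+1$, it follows that $\|w_j\|\leq C2^{-j\gamma}$.

For the low modes, since $\gamma>N$, the series
\[
 P=Q_0+\sum_{i\geq0}T^{-i-1}(Q_{i+1}-TQ_i)
\]
converges in $\mathscr H^-$. Its partial sums are $T^{-j}Q_j$, and thus
\[
 \|T^jP-Q_j\|=\Big\|\sum_{i\geq j}T^{j-i-1}(Q_{i+1}-TQ_i)\Big\|
 \leq C\sum_{i\geq j}2^{(i+1-j)N}2^{-i\gamma}\leq C2^{-j\gamma}.
\]
Altogether $\|T^j(v-P)\|\leq C2^{-j\gamma}$, which is the claim for $r=2^{-j}$. The remaining radii follow because the maps $\phi\mapsto\phi(t\,\cdot)$, $1/2\leq t\leq1$, are uniformly bounded on $W^{1,2}(B_1^+)$.
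\end{proof}

We can now identify the blow-up.

\begin{theorem}\label{expansion}
If $\sigma<\kappa+1$, then $\sigma$ is an integer, and there is a non-zero $P\in\mathscr H_\sigma$ such that
\begin{equation}\label{rate}
 \|v_r-r^\sigma P\|=O(r^{\sigma+\alpha})\qquad\text{for every }\alpha\in(0,1).
\end{equation}
\end{theorem}

\begin{proof}
Let $\gamma$ be a non-integer with $\sigma<\gamma<\min\{\sigma,\kappa\}+1$. Since $\gamma-1<\sigma$, we have $\|v_r\|_{L^2(B_2^+)}=O(r^{\gamma-1})$. Lemma~\ref{energy} gives first $\|v_r\|=O(r^{\gamma-1})$ and then $\dist(v_r,\mathscr H)=O(r^\gamma)$. Let $P$ be the polynomial of Lemma~\ref{recursion}.

We have $P\neq0$, for otherwise $\sigma\geq\gamma$. If $k<\gamma$ is the lowest degree occurring in $P$, then $r^{-k}v_r$ converges to the non-zero part of $P$ of degree $k$. Hence $\sigma=k$. As $\deg P<\gamma<\sigma+1$, we conclude that $P\in\mathscr H_\sigma$. Finally, $\sigma\leq\kappa$, so that $\gamma$ may be any number in $(\sigma,\sigma+1)$, and $P=\lim r^{-\sigma}v_r$ does not depend on this choice.
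\end{proof}

\begin{remark}{\rm
In \cite{DK}, the existence of $\Phi(0^+)$ at every point is a consequence of Almgren's formula. The proof of Theorem~\ref{main} does not need this fact, but it too follows from Theorem~\ref{expansion}. Differentiate the identity $\int_{(\partial B_\rho)^+}\mu v^2=\int_{B_\rho^+}D_i(v^2a^{ij}x_j/|x|)$, and test \eqref{linear} with $v$ times radial cutoffs. For almost every $\rho$ with $H(\rho)>0$, this gives
\[
 \frac{\rho K'}{2K}=\frac1H\Big(\int_{B_1^+}\big(a^{ij}(\rho x)D_iv_\rho D_jv_\rho+\rho^2f(\rho x)v_\rho\big)+\rho\int_{B_1'}q(\rho x)v_\rho^2\Big).
\]
If $\sigma\leq\kappa$, then by \eqref{rate} this tends to $\int_{B_1^+}|DP|^2\big/\int_{(\partial B_1)^+}P^2=\sigma$, and $K$ is comparable to $\rho^{2\sigma}$. If $\sigma>\kappa$, then \eqref{cacc} and the trace inequality give $K=o(\rho^{2\kappa})$. In all cases $\Phi(0^+)=\min\{\sigma,\kappa\}$.
}\end{remark}

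\section{Rectifiability of the free boundary}\label{sec:rect}

We return to the original coordinates. Let $x_0\in\Sigma_\nu(u)$ with $1\leq\nu<\kappa$. By Lemma~\ref{order} and Theorem~\ref{expansion}, the rescalings $r^{-\nu}v(r\Theta^{-1}x)$ converge in $W^{1,2}$, on bounded subsets of the half-space, to
\[
 v^*_{x_0}=P\circ\Theta^{-1},\qquad 0\neq P\in\mathscr H_\nu .
\]
This is the \emph{blow-up} at $x_0$, which is defined in \cite[Section~11]{DK} as the limit of the same rescalings. As in that paper, we set
\begin{gather*}
 S(v^*_{x_0})=\{\xi\in\mathbb{R}^{n-1}:\ \xi\cdot Dv^*_{x_0}\equiv0\text{ in }\mathbb{R}^n\},\\
 \Sigma^d_\nu(u)=\{x_0\in\Sigma_\nu(u):\ \dim S(v^*_{x_0})=d\}.
\end{gather*}

We use Whitney's theorem in the following special case \cite[Chapter~VI, Theorem~4]{St}. \emph{Let $Y\subset\mathbb{R}^{n-1}$ be bounded, let $V$ be a finite-dimensional normed space, and let $0<\alpha<1$. Suppose that the linear maps $L_x:\mathbb{R}^{n-1}\to V$, $x\in Y$, satisfy
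\begin{equation}\label{whitney}
 |L_x-L_y|\leq C|x-y|^\alpha,\qquad |L_x(y-x)|\leq C|x-y|^{1+\alpha}\qquad\text{for } x,y\in Y.
\end{equation}
Then there is $F\in C^{1,\alpha}(\mathbb{R}^{n-1};V)$ with $F(x)=0$ and $DF(x)=L_x$ for all $x\in Y$.} The reference treats scalar functions on closed sets. One applies it to each component, after extending $x\mapsto L_x$ to $\overline Y$ by continuity.

The covering argument is valid for an arbitrary function.

\begin{lemma}\label{covering}
Let $g\in L^2(B_1')$, let $E\subset B_1'$, and let $\nu\geq1$, $0\leq d\leq n-2$ and $0<\alpha<1$. Suppose that for each $x\in E$ there is a homogeneous polynomial $P_x$ of degree $\nu$ on $\mathbb{R}^{n-1}$ such that
\begin{equation}\label{pointwise}
 \|g(x+r\,\cdot)-r^\nu P_x\|_{L^2(B_1')}=O(r^{\nu+\alpha})\qquad\text{as }r\to0^+,
\end{equation}
and such that the linear map $L_x\xi=\xi\cdot DP_x$ has a kernel of dimension $d$. Then $E$ is contained in a countable union of $d$-dimensional $C^{1,\alpha}$-submanifolds of $B_1'$.
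\end{lemma}

\begin{proof}
For $j=1,2,\ldots$, let $E_j$ be the set of $x\in E$ with $|x|<1-1/j$ for which the norm in \eqref{pointwise} is at most $jr^{\nu+\alpha}$ whenever $0<r\leq1/j$. These sets cover $E$. So it suffices to cover a subset $Y\subset E_j$ of diameter at most $1/(2j)$.

Let $x\neq y$ be points of $Y$, and write $y=x+re$ with $|e|=1$. Apply the bound defining $E_j$ at $y$ with radius $r$, and at $x$ with radius $2r$. It shows that both $r^\nu P_y$ and $r^\nu P_x(e+\cdot)$ are within $Cr^{\nu+\alpha}$ of $g(y+r\,\cdot)$ in $L^2(B_1')$, where $C=C(n,\nu,j)$. Hence
\[
 \|P_x(e+\cdot)-P_y\|_{L^2(B_1')}\leq Cr^\alpha .
\]
The homogeneous parts of this polynomial of degrees $\nu$ and $\nu-1$ are $P_x-P_y$ and $e\cdot DP_x=L_x(y-x)/r$. All norms on polynomials of degree at most $\nu$ are equivalent, so both parts are bounded by $Cr^\alpha$. This gives \eqref{whitney}, with $V$ the space of homogeneous polynomials of degree $\nu-1$. Let $F$ be the corresponding Whitney extension.

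Fix $x\in Y$, and let $\pi$ be a linear projection of $V$ onto the range of $L_x$, which has dimension $n-1-d$. Then $\pi\circ F$ vanishes on $Y$, and its differential at $x$ maps onto that range. By the implicit function theorem, the zero set of $\pi\circ F$ is a $d$-dimensional $C^{1,\alpha}$-submanifold in some neighborhood of $x$ in $B_1'$. Countably many of these neighborhoods cover $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We apply Lemma~\ref{covering} with $g=u-h$ on $B_1'$, $E=\Sigma_\nu^d(u)$, and $P_{x_0}$ the restriction of $v^*_{x_0}$ to $\mathbb{R}^{n-1}$.

Let $x_0\in E$. The trace of the normalized solution $v$ is $g(x_0+\Theta\,\cdot)$. So \eqref{rate}, with $\sigma=\nu$, and the trace inequality give
\[
 \|g(x_0+r\Theta\,\cdot)-r^\nu P_{x_0}(\Theta\,\cdot)\|_{L^2(B_1')}=O(r^{\nu+\alpha}).
\]
Since $\Theta B_1'$ contains a ball of $\mathbb{R}^{n-1}$ about the origin, and $P_{x_0}$ is homogeneous, this implies \eqref{pointwise}.

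It remains to identify the kernel of $L_{x_0}$. For $\xi\in\mathbb{R}^{n-1}$, the polynomial $(\xi\cdot Dv^*_{x_0})\circ\Theta=(\Theta^{-1}\xi)\cdot DP$ is harmonic and even in $x_n$. If it vanishes on $\mathbb{R}^{n-1}$, then it is divisible by $x_n^2$, and hence it is zero by \eqref{cauchy}. Therefore $\ker L_{x_0}=S(v^*_{x_0})$, which has dimension $d$. The theorem now follows from Lemma~\ref{covering}.
\end{proof}

\end{document}
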